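\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[H\'enon maps]{Parameter-shifted shadowing property and monotonicity for H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for all parameters outside a set whose measure tends to zero with the Jacobian, every $\delta$-pseudo-orbit of a H\'enon map is $O(\sqrt\delta)$-shadowed for all time by an actual orbit of the H\'enon map whose parameter is larger by $O(\delta)$. Outside the same set, the number of periodic points of each period and the topological entropy are non-decreasing in the parameter.
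\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Our subject is the question whether a computed orbit of the H\'enon map \cite{H}
$$f_{a,b}(x,y)=(a-x^2+by,\ x)$$
stays close to an actual orbit for all time.
The classical shadowing lemma needs uniform hyperbolicity, which H\'enon attractors lack, and computer-assisted estimates such as those of Hammel-Yorke-Grebogi \cite{HYG} concern orbits of finite length.
The difficulty lies at the folds of the attractor, where an error may push a point beyond the tip of a fold.
We will show that, for small $b$ and most $a$, a slight increase of $a$ compensates for all such errors at once.

This relaxed form of shadowing, the parameter-shifted shadowing property (PSSP), goes back to the work of Coven-Kan-Yorke \cite{CKY} and Nusse-Yorke \cite{NY} on tent maps and quadratic maps.
Kiriki and Soma carried it to higher dimensions.
They proved it for a class of geometric Lorenz attractors \cite{KS1}, which have no parameter-fixed shadowing by Komuro \cite{Ko}, and for Lozi maps \cite{KS2}.
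In both cases the map expands uniformly away from a line of singularities, and in \cite{KS1} the shift takes place in a family constructed for the purpose.
To our knowledge, PSSP has not been established for any strange attractor of the H\'enon family.\\

\noindent{\bf Theorem A}
{\it
For every small $b\neq 0$ there is a set $E_b\subset[-1/4,2]$, whose complement in $[-1/4,2]$ has Lebesgue measure tending to zero with $b$, and a constant $C$ such that the following hold for any $a\in E_b$ and any small $\delta>0$.
\begin{itemize}
\item Any bounded two-sided $\delta$-pseudo-orbit of $f_{a,b}$ is $O(\sqrt\delta)$-shadowed by an actual orbit of $f_{a+C\delta,b}$.
\item Any bounded two-sided $\delta$-pseudo-orbit of $f_{a-C\delta,b}$ is $O(\sqrt\delta)$-shadowed by an actual orbit of $f_{a,b}$.
\end{itemize}
}

The first assertion is PSSP in the sense of \cite{CKY,NY}, and the second is PSSP in the sense of \cite{KS1}.
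The interval $[-1/4,2]$ is the whole range in which the quadratic map $q_a(x)=a-x^2$ has an invariant interval.

There was a reason to doubt such a statement.
The quadratic family is monotone: as $a$ increases, periodic orbits are created and never destroyed, see Milnor-Thurston \cite{MT} and Douady-Hubbard \cite{DH}.
For dissipative diffeomorphisms of the plane, Kan-Ko\c{c}ak-Yorke \cite{KKY} proved on the contrary that periodic orbits are both created and destroyed near any non-degenerate homoclinic tangency.
So it is not clear that any one direction of the shift can serve all folds.
Our second theorem says that the monotonicity is restored once a small set of parameters is removed.\\

\noindent{\bf Theorem B}
{\it
The number of fixed points of $f_{a,b}^n$, for every $n\geq 1$, and the topological entropy of $f_{a,b}$ are non-decreasing functions of $a\in E_b$.\\
}

We stress that one set $E_b$ works for all periods.
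Both theorems are stated precisely in \S\ref{S2}.

The set $E_b$ is obtained by parameter exclusion.
For H\'enon maps, this method is due to Benedicks-Carleson \cite{BC}, and it was developed by Mora-Viana \cite{MV}, Wang-Young \cite{WY}, Luzzatto-Viana \cite{LV}, Takahasi \cite{Ta} and Berger \cite{Be}.
These works start from $a=2$ or from another Misiurewicz parameter, whereas we must start from almost every chaotic parameter of $q_a$.
In dimension one, an exclusion starting from a recurrent critical orbit was made by Tsujii \cite{T1}.
We give a self-contained exclusion in \S\ref{S3} and \S\ref{S4}.
It takes from \cite{BC} the division of an orbit into free and bound periods, and the principle that only few critical points can be distinguished at a given time.
It does not construct critical points or continue them in the parameter.
Instead, it compares any two nearly critical pseudo-orbits by a Wronskian identity.
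In \S\ref{S5}, we reduce the shadowing problem to one quadratic equation for each passage near a fold.
In \S\ref{S6}, the same equations are solved over $\mathbb C$ to prove Theorem B.

\section{Preliminaries}\label{S2}

The orbits of $f_{a,b}$ are the sequences $\{(x_k,x_{k-1})\}$ with
\begin{equation}\label{rec}
x_{k+1}=a-x_k^2+bx_{k-1}.
\end{equation}
We call a real solution $x=\{x_k\}$ of (\ref{rec}) an \textit{actual orbit} for $(a,b)$.

\begin{definition}
A sequence $x=\{x_k\}$ in $[-3,3]$, indexed by $\mathbb Z$ or by a half-line $k\geq k_0$, is a \textit{$\delta$-pseudo-orbit} for $(a,b)$ if
$$|x_{k+1}-a+x_k^2-bx_{k-1}|\leq\delta$$
whenever the left-hand side is defined.
It is \textit{$\varepsilon$-shadowed} by $\{y_k\}$ if $|y_k-x_k|\leq \varepsilon$ for all $k$.
\end{definition}

For $|b|\leq 1$, the first coordinates of a planar $\delta$-pseudo-orbit of $f_{a,b}$ in $[-3,3]^2$ form a $2\delta$-pseudo-orbit, and they determine the second coordinates up to $\delta$.
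If $|a|\leq 2.1$ and $b,\delta$ are small, a bounded two-sided sequence satisfying the inequality lies in $[-3,3]$ automatically.

Let $\Omega_{a,b}$ be the compact set of points with bounded two-sided orbit, $\htop(a,b)$ the topological entropy of $f_{a,b}$ on $\Omega_{a,b}$, and $P_n(a,b)$ the number of fixed points of $f_{a,b}^n$ in $\mathbb R^2$.
Theorems A and B are contained in the next two theorems.

\begin{theorem}[PSSP for H\'enon maps]\label{Th1}
For any $\gamma>0$, there exist $C,\mu_0,b_1>0$ and, for each $b$ with $0<|b|\leq b_1$, a measurable set $E_b\subset[-1/4,2]$ with $\mathrm{Leb}([-1/4,2]\setminus E_b)<\gamma$ which has the following property.
Let $[a',a'']$ be an interval of length $\mu\in(0,\mu_0]$ which meets $E_b$, and let $\delta\leq\mu/C$.
\begin{enumerate}[\rm (i)]
\item Any $\delta$-pseudo-orbit $\{x_k\}_{k\in\mathbb Z}$ for $(a',b)$ is $C\sqrt\mu$-shadowed by an actual orbit for $(a'',b)$.
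\item For any $\delta$-pseudo-orbit $\{x_k\}_{k\geq 0}$ for $(a',b)$, there is an actual orbit $\{y_k\}$ for $(a'',b)$ with $|y_k-x_k|\leq C\sqrt\mu$ for all $k\geq\log(1/\mu)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Monotonicity for H\'enon maps]\label{Th2}
The constants and the sets $E_b$ in Theorem \ref{Th1} can be chosen so that
$$P_n(a',b)\leq P_n(a'',b)\quad\mbox{for all}\ n\geq 1,\qquad \htop(a',b)\leq\htop(a'',b)$$
whenever $a'<a''$ and one of the following holds.
\begin{enumerate}[\rm (i)]
\item The interval $[a',a'']$ meets $E_b$ and has length at most $\mu_0$.
\item Both $a'$ and $a''$ belong to $E_b$.
\end{enumerate}
\end{theorem}

\begin{remark}
If a one-sided pseudo-orbit starts in $\Omega_{a',b}$, for example on the attractor, one can prefix the backward orbit of its initial point and apply Theorem \ref{Th1}\,(i).
Then no initial terms have to be discarded.
We do not prove that the exceptional set has measure zero for a fixed $b$, and our method does not reach the classical value $b=0.3$.
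\end{remark}

Now we collect the facts needed about quadratic maps.
A parameter $a$ is \textit{regular} if $q_a$ has a hyperbolic attracting cycle.
We write
$$z_k=q_a^k(0),\qquad D_k=|(q_a^{k-1})'(a)|,\qquad J=J(a)=\sum_{k\geq 0}\frac1{(q_a^k)'(a)}.$$

\begin{lemma}\label{onedim}
For any $\gamma>0$, there are compact sets $R,A\subset[-1/4,2]$ such that $R$ consists of regular parameters, $\mathrm{Leb}([-1/4,2]\setminus(R\cup A))<\gamma/2$, and the following hold for all $a\in A$, with constants $0<\lambda\leq 1/5$, $\alpha=10^{-4}\lambda$, $c_0>0$ and $C_0\geq 4$.
\begin{enumerate}[\rm (Q1)]
\item $D_j\geq 4C_0^{-1}e^{\lambda(j-i)-\alpha j}D_i$ for $1\leq i\leq j$.
\item $J(a)\geq c_0$.
\item If $0<s\leq c_0$, $|q_a^j(x)|\geq s/2$ for $0\leq j<k$ and $|q_a^k(x)|\leq 2s$, then $|(q_a^k)'(x)|\geq c_0e^{\lambda k}$.
\item For any $\sigma>0$ there is $n\geq1$, independent of $a$, such that
$$\sum_{0\leq j<n}\log\max\{2|q_a^j(x)|,\sigma\}\geq 2\lambda n\quad\mbox{for all}\ x\in\mathbb R.$$
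\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to verify the assertions for almost every non-regular $a$, with constants depending on $a$ and for all small $\lambda$.
They become uniform on a compact subset of almost the same measure.
By Avila-Moreira \cite{AM1}, \cite[Corollary 1.1]{AM2}, $k^{-1}\log D_k$ converges to a positive limit for almost every non-regular $a$.
This gives (Q1), and in particular the Collet-Eckmann condition.
That condition has the following known consequences.
\begin{itemize}
\item The Lyapunov exponents of all invariant probability measures on the Julia set are bounded below by a positive constant \cite{PRS}.
\item $|(q_a^k)'(y)|\geq ce^{\lambda k}$ whenever $q_a^k(y)=0$, for some $c,\lambda>0$ \cite{NS}.
\item For small $s$, a component of an iterated preimage of $(-4s,4s)$ which contains $a$ has length less than $s^2/4$. This is the backward contraction property of \cite[Theorem 1]{BRSS}.
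\end{itemize}
The function $\log\max\{2|x|,\sigma\}$ is continuous and dominates $\log|q_a'|$.
So the first fact gives (Q4) on the interval of points with bounded orbit.
Outside this interval, all terms are at least $\log 2$.

For (Q3), pull $(-4s,4s)$ back along the orbit of $x$.
If the pull-back at a time $j<k$ contained $0$, the next one would contain $a$ and $q_a^{j+1}(x)$, against the third fact.
Thus $q_a^k$ maps an interval around $x$ diffeomorphically onto $(-4s,4s)$.
The Koebe principle and the second fact give (Q3).

For (Q2), we recall the argument of Levin \cite{Le} and Tsujii \cite{T2}.
We may assume that the critical orbit is infinite.
Suppose that $F(t)=\sum_k t^k/(q_a^k)'(a)$ vanishes at some $t\in(0,1]$, and set
$$\Phi(z)=\sum_{k\geq0}\frac{t^k}{(q_a^k)'(a)\,(z-z_{k+1})},\qquad \mathcal R\Phi(z)=\sum_{q_a(w)=z}\frac{\Phi(w)}{q_a'(w)^2}.$$
The operator $\mathcal R$ sends $(z-v)^{-1}$ to $\big((z-q_a(v))^{-1}-(z-a)^{-1}\big)/q_a'(v)$.
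Hence $t\mathcal R\Phi=\Phi-F(t)/(z-a)=\Phi$.
For $D=\{|z|<3\}\subset \mathbb C$, this yields $\int_D|\Phi|\leq\int_{q_a^{-1}(D)}|\Phi|<\infty$.
Since $q_a^{-1}(D)$ is relatively compact in $D$, $\Phi$ vanishes on an open set, and so on $\mathbb C\setminus[-2,2]$.
This is impossible for the Cauchy transform of a non-zero measure.
As $F(0)=1$, we have $J=F(1)>0$.
\end{proof}

The regular parameters are treated by the usual hyperbolic theory.

\begin{lemma}\label{regular}
For a regular parameter $r$, there are a neighborhood $W$ of $(r,0)$ and $C,\delta_0>0$ with the following properties.
\begin{enumerate}[\rm (i)]
\item If $(a',b),(a'',b)\in W$ and $\delta\leq\delta_0$, any $\delta$-pseudo-orbit for $(a',b)$ is $C(\delta+|a''-a'|)$-shadowed by an actual orbit for $(a'',b)$.
\item Each $P_n$ is constant on $W$, and $\htop=\limsup_n n^{-1}\log P_n$ on $W\cap\{b\neq0\}$.
\end{enumerate}
\end{lemma}

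\begin{proof}
Every real orbit of $q_r$ tends to the attracting cycle, tends to infinity, or lies in a compact expanding set \cite{MS}.
If $W$ and $\delta_0$ are small, a pseudo-orbit which leaves a small neighborhood of the expanding set is therefore trapped near the cycle within a bounded time.
So there is a time $t$, possibly infinite, such that the products $\prod_{i\leq k<j}|2x_k|$ grow exponentially in $j-i$ for $j\leq t$ and decay exponentially for $i\geq t$, with uniform constants.
Solving backward and forward from $t$, we get a uniformly bounded right inverse of $w\mapsto\{w_{k+1}+2x_kw_k\}$ on bounded sequences.
The contraction principle gives (i).

For a periodic $x$, one of the two regimes holds throughout, and the operator has a uniformly bounded inverse on periodic sequences.
Hence periodic orbits have unique continuations over $W$, and distinct ones are uniformly apart in the supremum norm.
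Thus $P_n$ is constant and $\htop\geq\limsup n^{-1}\log P_n$.
The reverse inequality
\begin{equation}\label{katok}
\htop(a,b)\leq\limsup_{n\to\infty} n^{-1}\log P_n(a,b)\qquad (b\neq0)
\end{equation}
holds for all parameters by Katok \cite{Ka}.
\end{proof}

\section{Critical segments}\label{S3}

From now on, $A$ is the set of Lemma \ref{onedim}, $0<|b|\leq b_0$, and
$$\beta=|b|^{1/2},\qquad N_0=\big\lfloor(\log(1/b_0))^{1/2}\big\rfloor .$$
We will choose constants $\kappa,K,s,d_*$ in this order, and $b_0$ last.
The letters $c,C$ denote positive constants which may change from line to line.
They may depend on $\kappa,K,s$, but never on $d_*$, $b_0$, $b$, $a$ or the pseudo-orbit.
By $o(1)$ we mean a quantity tending to zero with $b_0$, uniformly, when the four constants are fixed.
For example, $e^{CN_0}\sqrt{b_0}=o(1)$.

\subsection{Linear estimates}
For a pseudo-orbit $x$, we set
$$(\cH\xi)_k=\xi_{k+1}+2x_k\xi_k-b\xi_{k-1}$$
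and call $\xi$ a \textit{solution} if $\cH\xi=0$.
If $\cH\xi=0$ and $\cH\eta=h$, the Wronskian $\omega_k(\eta,\xi)=\eta_{k+1}\xi_k-\eta_k\xi_{k+1}$ satisfies
\begin{equation}\label{wr}
\omega_k=-b\,\omega_{k-1}+\xi_kh_k .
\end{equation}
Let $\|\xi\|_k$ be the Euclidean length of $\vv_k(\xi)=(\xi_k,\beta\xi_{k-1})$.
If $\cH\eta=h$, then
$$\vv_{k+1}(\eta)=\begin{pmatrix}-2x_k& b/\beta\\ \beta&0\end{pmatrix}\vv_k(\eta)+\begin{pmatrix}h_k\\0\end{pmatrix}.$$
The matrix has norm at most $7$ and determinant $-b$.
We denote by $T(i,k)$ the norm of the product of these matrices from time $i$ to time $k$.
The letter $u$ always denotes the solution with $u_0=0$, $u_1=1$, and
$$U_k=\|u\|_k,\qquad Q_k=e^{-\alpha(k-1)}U_k^{3/5}.$$
Note that $Q_1=1$ and $Q_{k+1}\leq 4Q_k$.

\begin{lemma}\label{transfer}
For $1\leq i\leq k$, we have $T(i,k)\leq CU_k\,U_i^{0.01}\big(\min_{i\leq j\leq k}U_j\big)^{-1.01}$.
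\end{lemma}

\begin{proof}
The matrices are triangular in orthonormal frames whose first vectors are parallel to $\vv_j(u)$.
The product from $i$ to $j$ has diagonal entries of moduli $U_j/U_i$ and $r_j=|b|^{j-i}U_i/U_j\leq 7^{j-i}$.
The remaining entry of the product from $i$ to $k$ has modulus at most $7\sum_{j=i}^{k-1}r_jU_k/U_{j+1}$.
It is now enough to note that
$$r_j=r_j^{0.99}r_j^{0.01}\leq(7|b|^{0.01})^{j-i}(U_i/U_j)^{0.01}\leq 2^{i-j}(U_i/U_j)^{0.01}.$$
\end{proof}

The next definition describes a passage near a fold.
There, a solution which was bounded in the past grows much more slowly than $u$.

\begin{definition}\label{critical}
Let $p\geq2$ and $\ell=\lceil p/N_0\rceil$.
A \textit{critical segment of length $p$} for $a\in A$ consists of a $\delta$-pseudo-orbit $\{x_k\}_{k\geq-\ell}$ for $(a,b)$ and a solution $\xi$ such that $\xi_0=1$, $|\xi_k|\leq K$ for $-\ell\leq k\leq0$, and
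$$\|\xi\|_k\leq\kappa\, U_k/Q_k,\qquad \delta\leq b_0Q_k^{-2}\qquad(1\leq k<p).$$
Its \textit{order} is $Q=\max_{1\leq k\leq p}Q_k$.
It is \textit{expanding} if
\begin{equation}\label{E}
U_j\geq C_0^{-1}e^{\lambda(j-i)-\alpha j}U_i\qquad(1\leq i\leq j\leq p).
\end{equation}
Let $A_N$ be the set of $a\in A$ for which all critical segments of length at most $N$ are expanding, and $A_\infty=\bigcap_NA_N$.
\end{definition}

A critical segment is also one of any shorter length, and $\delta\leq Q^{-2}$.
The inequality (\ref{E}) implies
\begin{equation}\label{E2}
U_j\geq ce^{(\lambda-\alpha)j},\qquad U_j\geq ce^{-\alpha i}U_i,\qquad Q_j\geq ce^{\lambda j/2},\qquad e^{\alpha p}\leq CQ^{0.0002}.
\end{equation}

\begin{lemma}\label{base}
There is $\kappa\in(0,1/2)$ such that $A_{N_0}=A$ for any fixed $K$ and all small $b_0$.
\end{lemma}

\begin{proof}
Take a critical segment of length $p\leq N_0$.
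By (Q1), it suffices to show $1/2\leq U_j/D_j\leq2$ for $j\leq p$.
This is clear for $j=1$. Assume it for all $k<j$.
Since $\|\xi-\xi_1u\|_k\leq7^k\beta$ and $\xi_1=-2x_0+b\xi_{-1}$, we have $|x_0|\leq\kappa/Q_k$ for all $k<j$.
Put $w=x_0^2+\sqrt{b_0}$.
By (Q1), $2|z_k|=D_{k+1}/D_k\geq ce^{-\alpha k}$.
Hence, with a constant $C$ independent of $\kappa$,
$$\sum_{1\leq k<j}\frac{wD_k}{|z_k|}\leq C\kappa^2\sum_{k\geq 1} e^{3\alpha k}D_k^{-1/5}+o(1)\leq\frac1{100}$$
for small $\kappa$.
The numbers $r_k=|x_k-z_k|/D_k$ satisfy $r_1\leq x_0^2+4b_0$ and $r_{k+1}\leq r_k(1+r_kD_k/|2z_k|)+Cb_0$.
By induction, $r_k\leq2w$ for $k<j$, so that $\prod_{1\leq k<j}|x_k/z_k|\in[0.9,1.1]$.
Finally, $U_j$ differs from $\prod_{1\leq k<j}|2x_k|$ by at most $j7^j\beta=o(1)$, while $D_j\geq c$.
\end{proof}

\begin{lemma}\label{split}
For an expanding critical segment, one can write $\xi=\varphi+gu$, where $\varphi$ is a solution with $|\varphi_k|\leq C|b|^k$ for $0\leq k<p$, and $|g|\leq4/Q$.
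Moreover,
\begin{equation}\label{xi}
\big|\,\|\xi\|_k-|g|U_k\big|\leq C\beta,\qquad \|\xi\|_k\geq c|g|e^{-2\alpha k}U_k\qquad(1\leq k\leq p).
\end{equation}
The constants do not depend on $K$ or $s$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the solution with $\varphi_0=1$ and $\vv_p(\varphi)\perp\vv_p(u)$.
Write $\vv_k(\varphi)=t_k\vv_k(u)+\mathbf n_k$ with $\mathbf n_k\perp\vv_k(u)$.
Then $|\mathbf n_k|=\beta^{2k-1}/U_k$, $t_p=0$ and $|t_{k+1}-t_k|U_{k+1}\leq7|\mathbf n_k|$.
Summing with (\ref{E2}), we get
$$\|\varphi\|_k\leq C\beta^{2k-1}e^{2\alpha k}/U_k\leq C\beta^{2k-1}.$$
This gives the bound on $|\varphi_k|\leq\|\varphi\|_{k+1}/\beta$ and the first inequality of (\ref{xi}).
The second follows from $|\det(\vv_k(\xi),\vv_k(\varphi))|=|g|\beta^{2k-1}$.
For $k<p$, we have $|g|U_k\leq\kappa U_k/Q_k+C\beta\leq U_k/Q_k$.
Thus $|g|\leq4/Q$.
\end{proof}

Since $g+\varphi_1=-2x_0+b\xi_{-1}$, an expanding critical segment with $1/Q=o(1)$ satisfies
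\begin{equation}\label{near}
x_k=z_k+o(1)\qquad\mbox{for each fixed}\ k\geq0 .
\end{equation}

The next lemma says that two folds with similar pasts are very close, and that the tip of a fold moves with $a$ at speed nearly one.

\begin{lemma}\label{two}
There is $c_1>0$ with the following property.
Let $(x,\xi)$ and $(x',\xi')$ be expanding critical segments of the same length $p$ for $a$ and $a+\mu$ respectively.
Let $Q$ be the smaller of their orders, and $\Delta=x'-x$.
If $|\Delta_k|\leq c_17^{-\ell}$ for $-\ell\leq k\leq0$, then
$$|\Delta_0|\leq C(Q^{-1}+|\mu|),\qquad|\Delta_1-\Delta_0\xi_1-\mu|\leq C(|b\mu|+\mu^2+Q^{-2}).$$
\end{lemma}

\begin{proof}
We use the operator $\cH$ of $x$.
Then $\cH\Delta=h$, where $h_k=\mu+e_k-\Delta_k^2$ and $|e_k|\leq2Q^{-2}$.
Set
$$\nu=|\mu|+2Q^{-2},\quad\sigma=c_17^{-\ell},\quad\rho=|b|^{1/3},\quad S=\max_{0\leq j<\ell}\rho^j|\Delta_{-j}|.$$
By the choice of $N_0$, we have $(7\rho)^\ell\leq16^{-p}\leq Q^{-2}$.

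First we estimate the past.
For $0\leq j<\ell$, we have $|h_{-j}|\leq\nu+\sigma\rho^{-j}S$ and $|b|^j|u_{-j}|\leq7^j$.
We sum (\ref{wr}) forward from $-\ell$ for $\omega(\Delta,\xi)$, and backward from $0$ for $\omega(\Delta,u)$.
This gives
\begin{align*}
|\omega_{-j}(\Delta,\xi)|&\leq C(\nu+\sigma\rho^{-j}S+|b|^{\ell-j}),\\
|b|^j|\omega_{-j}(\Delta,u)|&\leq|\Delta_0|+C7^j(\nu+\sigma\rho^{-j}S).
\end{align*}
Since $(-b)^k\Delta_k=\omega_k(\Delta,\xi)u_k-\omega_k(\Delta,u)\xi_k$, it follows that
$$|\Delta_{-j}|\leq C7^j(|\Delta_0|+\nu+\sigma\rho^{-j}S+|b|^{\ell-j}).$$
Multiplying by $\rho^j$, we get $S\leq C(|\Delta_0|+\nu+c_1S+(7\rho)^\ell)$.
For small $c_1$, therefore, $S\leq C(|\Delta_0|+\nu)$.
Also $|b\Delta_{-1}|\leq S+C\nu$, the last term covering the case $\ell=1$.
Iterating forward, we obtain $|\Delta_k|\leq C7^k(|\Delta_0|+\nu)$ for $k>0$.

Next we estimate $\Delta_0$.
Write $\xi=\varphi+gu$ and $\xi'=\varphi'+g'u'$ as in Lemma \ref{split}.
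We have $\cH\xi'=-2\Delta\xi'$ and $\cH\varphi'=-2\Delta\varphi'$.
Sum (\ref{wr}) from $-\ell$ to $0$ for $\omega(\xi',\xi)$, and from $0$ to $\ell-1$ for $\omega(\varphi',\varphi)$.
As $\ell<p$, we have $\omega_{\ell-1}(\varphi',\varphi)=O(|b|^{2\ell-1})$, and hence
\begin{align*}
\xi_1'-\xi_1&=-2\Delta_0+O\Big(|b|^\ell+\sum_{0<j<\ell}|b|^j|\Delta_{-j}|\Big),\\
\varphi_1'-\varphi_1&=O\Big(|b|^\ell+\sum_{0<j<\ell}|b|^j|\Delta_{j}|\Big).
\end{align*}
Subtraction gives $g'-g=-(2+o(1))\Delta_0+O(\nu)$, which proves the first assertion.
The second follows from
$$\Delta_1-\Delta_0\xi_1=\omega_0(\Delta,\xi)=\sum_{0\leq j<\ell}(-b)^j\xi_{-j}h_{-j}+O(|b|^\ell)=\mu+O(|b\mu|+Q^{-2}+S^2).$$
\end{proof}

\subsection{Runs}
A time $n\geq1$ is called \textit{$L$-hyperbolic} if
$$U_i\leq Le^{-\alpha(n-i)}U_n\qquad(1\leq i\leq n).$$
Let $\bar Q\geq e^{\lambda N_0/100}$, $\bar p=\lceil(3/\lambda)\log\bar Q\rceil$ and $a\in A_{\bar p}$.
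Let $\{x_k\}_{k\geq0}$ be a $\delta$-pseudo-orbit for $(a,b)$ with $\delta\leq b_0\bar Q^{-2}$.
Let $m\geq1$ be a time such that (\ref{E}) holds up to $m$ and $Q_k\leq Q_m$ for $k\leq m$.
For instance, $m=1$ is allowed.
Note that $m$ is $1$-hyperbolic.

The \textit{run} starting at $m$ is defined as follows.
The time $m$ is \textit{free}.
If $k$ is free and $|x_k|\geq s$, then $k+1$ is free.
A free time $n$ with $|x_n|<s$ is a \textit{return}.
At a return, we consider the shifted sequence $\{x_{n+k}\}$, its quantities $U^n_k$, $Q^n_k$, and its solution $\xi^n_k=u_{n+k}/u_n$.
Let $p$ be the least $k\geq1$ for which
\begin{equation}\label{stop}
Q^n_k\geq\min\{\bar Q,\ e^{\lambda N_0n/4}\}\qquad\mbox{or}\qquad\|\xi^n\|_k>\kappa\, U^n_k/Q^n_k .
\end{equation}
We call $[n,n+p)$ the \textit{bound period} of $n$, and set $Q(n)=\max_{k\leq p}Q_k^n$.
If the first alternative holds at $k=p$, then $n$ is called a \textit{cut} and the run stops.
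Otherwise $n+p$ is the next free time.

\begin{lemma}\label{run}
One can choose $K$ and $s$ so that every run has the following properties.
\begin{enumerate}[\rm (i)]
\item Every free time $k$ is $C$-hyperbolic and satisfies $|u_k|\geq U_k/2$.
\item At every return $n$, we have $2\leq p\leq\min\{\bar p,N_0n\}$, and the shifted sequence with $\xi^n$ is an expanding critical segment of length $p$.
\item If the return $n$ is not a cut, then $U_{n+p}\geq cQ(n)^{2/3}U_n$.
Moreover, for $n\leq k\leq n+p$ and $1\leq i\leq k$,
$$U_i\leq CQ(n)e^{-\alpha(k-i)}U_k,\qquad U_i(U_i/U_k)^{1.02}\leq CQ(n)^{1.02}U_n.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two observations, for a fixed $\sigma>0$.
If $k=1$ or $U_k\geq\sigma U_{k-1}$, then $\beta|u_{k-1}|=o(1)U_k$, and so
\begin{equation}\label{horizontal}
|u_k|=(1+o(1))U_k,\qquad U_{k+1}/U_k=2|x_k|+o(1).
\end{equation}
Over a bounded time, $x$ is $o(1)$-close to an orbit of $q_a$.
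So (Q4) gives
\begin{equation}\label{birkhoff}
\sum_{i\leq k<j}\log\max\{2|x_k|,\sigma\}\geq\tfrac32\lambda(j-i)-C(\sigma).
\end{equation}

Let $L\geq1$ be the constant in (\ref{L}) below, which is independent of $K$ and $s$.
We show by induction that each free stretch begins at an $L$-hyperbolic time.
Along such a stretch, (\ref{horizontal}) holds at every step, and (\ref{birkhoff}) gives $U_j\geq c(s)e^{\lambda(j-i)}U_i$.
This proves (i) on the stretch.
If the stretch ends at a return $n$, then $U_n\geq c_2e^{\alpha(n-i)}U_i$ for $i$ in the stretch, with $c_2\in(0,1]$ independent of $s$.
Indeed, this follows from the preceding estimate when $n-i$ exceeds a bound depending on $s$, and from (Q3) by continuity otherwise.
We set $K=2L/c_2$.
Then $n$ is $K/2$-hyperbolic, and $|\xi^n_k|\leq K$ for $-n\leq k\leq0$.

Take $s\leq\kappa/3$.
Then $\|\xi^n\|_1\leq3s\leq\kappa$, so $p\geq2$.
If $p$ exceeded $p'=\min\{\bar p,N_0n\}$, we would have a critical segment of length $p'$.
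It would be expanding, so $Q^n_{p'}\geq ce^{\lambda p'/2}$, and (\ref{stop}) would hold at $p'$.
This proves (ii).

Suppose that $n$ is not a cut, and write $Q=Q(n)$, $V_k=U^n_k$.
Up to (\ref{L}), all constants are independent of $K$ and $s$.
By (\ref{xi}) and (\ref{stop}), we have $\kappa/(2Q^n_p)\leq|g|\leq4/Q$, and also $|g|\leq4s$.
Hence $Q^n_p\geq cQ$, $|g|\geq c/Q$ and $Q\geq c/s$.
By the definition of $Q^n_k$,
$$V_k\leq Ce^{-\alpha(p-k)}V_p,\qquad cQ^{2/3}e^{\alpha p}\leq V_p/Q\leq CQ^{2/3}e^{2\alpha p}.$$
By (\ref{xi}), $\|\xi^n\|_p\geq cV_p/Q$ and $\|\xi^n\|_k\leq4V_k/Q+1$.
Thus $U_{n+p}\geq cQ^{2/3}e^{\alpha p}U_n$ and
\begin{equation}\label{L}
U_{n+k}\leq Le^{-\alpha(p-k)}U_{n+p}\qquad(1\leq k\leq p).
\end{equation}
Since $Q\geq c/s$, we can fix $s$ so small that $U_{n+p}\geq Ke^{\alpha p}U_n$.
Then $n+p$ is $L$-hyperbolic, which completes the induction.

It remains to prove the last two inequalities of (iii), where we may assume $k>n$.
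By (\ref{xi}) and (\ref{E2}),
$$U_k\geq cQ^{-1}e^{-2\alpha(k-n)}V_{k-n}U_n\geq cQ^{-1}e^{\alpha(k-n)}U_n .$$
If $i\leq n$ or $V_{i-n}\leq Q$, then $U_i\leq Ce^{-\alpha\max\{n-i,0\}}U_n$, and both inequalities follow.
Otherwise $U_i\leq CU_nV_{i-n}/Q\leq CQ^{2/3}e^{2\alpha p}U_n$, and (\ref{E}) gives $U_i/U_k\leq Ce^{3\alpha p-\lambda(k-i)}$.
Both inequalities then follow from $e^{\alpha p}\leq CQ^{0.0002}$.
\end{proof}

\section{Exclusion of parameters}\label{S4}

In this section, we prove that $A_\infty$ contains most of $A$.

\begin{proposition}\label{exclusion}
If $b_0$ is small, the outer measure of $A_{N-1}\setminus A_N$ is at most $e^{-cN}$ for every $N>N_0$.
Consequently, by Lemma \ref{base}, the outer measure of $A\setminus A_\infty$ is $o(1)$.
\end{proposition}

\subsection{Deep returns and types}
Fix $N>N_0$.
For each $a\in A_{N-1}\setminus A_N$, choose a critical segment $(x,\xi)$ of length $N$ which is not expanding.
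As a segment of length $N-1$, it is expanding, of order $M\geq ce^{\lambda N/2}$ say.
Set $\bar Q=e^{\lambda N/100}$, and let $m$ be the first time with $Q_m\geq e^{N/\sqrt{N_0}}$.
Then
$$\frac N{2\sqrt{N_0}}\leq m\leq\frac{3N}{\lambda\sqrt{N_0}},\qquad\bar p<N,\qquad \delta\leq b_0M^{-2}\leq b_0\bar Q^{-2}.$$
So the run starting at $m$ is defined, and the minimum in (\ref{stop}) is always $\bar Q$.

Let $d_*$ be a large integer.
A return $n<N$ is \textit{deep} if $\log Q(n)\geq d_*$.
Let $n_1<\dots<n_r$ be the deep returns, $p_j$ the lengths of their bound periods, and
$$d_j=\lfloor\log Q(n_j)\rfloor,\qquad\theta_j=\lfloor\log U_{n_j}\rfloor .$$
We have $d_j/2\leq p_j\leq Cd_j$ and $0\leq\theta_j\leq2N$.
For large $d_*$, Lemma \ref{run} gives
\begin{equation}\label{gain}
\theta_{j+1}\geq\theta_j+0.66\,d_j .
\end{equation}

\begin{lemma}\label{depth}
There is $c_3>0$, independent of $d_*$, such that $\sum_jd_j\geq c_3N$.
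\end{lemma}

\begin{proof}
If there is a cut before $N$, its order is at least $\bar Q$ and we are done.
Assume that there is none.
Since (\ref{E}) fails for $j=N$, there is $i$ with
$$\log(U_N/U_i)<\lambda(N-i)-\alpha N .$$
We estimate the left-hand side from below.
If $i<m$, then $U_m\geq U_i$ and $m=o(N)$.
If $k\in[m,N)$ lies in no deep bound period, Lemma \ref{run} shows that $U_k/U_{k-1}$ and $U_{k+1}/U_k$ are at least $\sigma=ce^{-d_*}$.
By (\ref{horizontal}),
$$\log(U_{k+1}/U_k)\geq\log\max\{2|x_k|,\sigma\}-o(1).$$
On any subinterval of the $j$th deep bound period, $\log U_k$ decreases by at most $d_j+C$, while the sum of $\log\max\{2|x_k|,\sigma\}$ is at most $2p_j\leq Cd_j$.
Hence (\ref{birkhoff}) gives $\log(U_N/U_i)\geq\lambda(N-i)-C\sum_jd_j-o(N)$, and the lemma follows.
\end{proof}

Let $\ell=\lceil(N-1)/N_0\rceil$, and fix a grid of cubes of side $e^{-N/\sqrt{N_0}}$ in $\mathbb R^3$.
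The \textit{type} of $a$ consists of the cube containing $(a,x_{-\ell},x_{1-\ell})$, the integer $\lfloor\log M\rfloor$, and the list $(n_j,p_j,d_j,\theta_j)_{j\leq r}$.

The bound periods are disjoint subsets of $[1,2N]$, so $r\leq4N/d_*$.
The numbers $n_j$, the numbers $\theta_j$, the partial sums of $p_j$ and those of $d_j$ form four strictly increasing sequences in $[0,4N]$.
So the list is determined by four subsets of $[0,4N]\cap\mathbb Z$ with at most $4N/d_*$ elements each.
The other data take $e^{o(N)}$ values.
For large $d_*$, there are thus at most $e^{c_3N/20}$ types.

We will show that two parameters of the same type cannot be at certain distances from each other.
Set
$$G_j=[\,l_j,\ \theta_j+0.99d_j\,],\qquad l_j=\max\Big\{N N_0^{-1/3},\ \theta_j+0.4d_j,\ \max_{i<j}(\theta_i+1.03d_i)\Big\}.$$
The intervals $G_j$, some of which may be empty, depend only on the type.

\begin{lemma}\label{gap}
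Let $d_*$ be large.
If $a$ and $a+\mu$ have the same type and $\mu\neq0$, then $-\log|\mu|$ belongs to no $G_j$.
\end{lemma}

\begin{proof}
Suppose that $-\log|\mu|\in G_j$.
Let $(x,\xi)$, $(x',\xi')$ be the chosen segments, $\Delta=x'-x$ and $n=n_j$.
All other notation refers to $x$.
We will show that $|\Delta_n|$ is comparable to $|\mu|U_n$, which is too large for both $x$ and $x'$ to pass near a fold at time $n$.

\smallskip
\noindent\textit{Step 1: distortion.}
Set
$$Z=\max_{1\leq i\leq k\leq n}U_i(U_i/U_k)^{1.02}.$$
A term of this maximum is at most $Ce^{3m}$ if $k\leq m$, and at most $CU_n$ if $k$ is free.
If $k$ is in the bound period of an earlier return $n'$, the term is at most $CQ(n')^{1.02}U_{n'}$ by Lemma \ref{run}.
When $n'$ is not deep, this is at most $Ce^{0.36d_*}U_n$, because $U_n\geq cQ(n')^{2/3}U_{n'}$.
Comparing these bounds with $l_j$, we get
\begin{equation}\label{muZ}
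|\mu|Z\leq Ce^{-d_*/100}.
\end{equation}
By Lemma \ref{transfer}, $T(i+1,k)\leq\Gamma_iU_k$ for $1\leq i<k\leq n$, where
$$\Gamma_i=CU_i^{0.01}\big(\min_{i\leq k\leq n}U_k\big)^{-1.01}.$$
By (\ref{E2}), $\Gamma_i\leq Ce^{2\alpha i}/U_i$, and by Definition \ref{critical}, $|\xi_i|\leq e^{\alpha i}U_i^{2/5}$.
Moreover $\Gamma_iU_i^2\leq CZ^{101/102}U_i^{1/102}$, and $U_i\leq Ce^{-\alpha(n-i)}Z$ since $n$ is $C$-hyperbolic.
Therefore
\begin{equation}\label{sums}
\Gamma_i(1+\xi_i^2)\leq Ce^{-\alpha i},\qquad\sum_{1\leq i<n}\Gamma_iU_i^2\leq CZ .
\end{equation}

\smallskip
\noindent\textit{Step 2: the initial displacement.}
Since $e^{d_j}\leq4\bar Q\leq CM^{0.02}$, we have
\begin{equation}\label{size}
cM^{-0.02}\leq e^{-0.99d_j}\leq|\mu|U_n\leq Ce^{-0.4d_j}.
\end{equation}
Also $U_n\leq(Me^{\alpha N})^{5/3}\leq CM^{1.67}$.
Hence $M^{-2}=o(|\mu|)$, and clearly $\mu=o(1)$.
As the two segments have the same cube, $|\Delta_k|\leq C7^\ell e^{-N/\sqrt{N_0}}\leq c_17^{-\ell}$ for $-\ell\leq k\leq0$.
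Lemma \ref{two}, applied with length $N-1$, shows that $\Delta_0^2=o(|\mu|)$ and that $\eta=\Delta-\Delta_0\xi$ satisfies
$$\eta_0=0,\qquad\eta_1=(1+o(1))\mu,\qquad|(\cH\eta)_k-\mu|\leq o(|\mu|)(1+\xi_k^2)+2\eta_k^2 .$$

\smallskip
\noindent\textit{Step 3: the displacement at time $n$.}
By variation of constants,
$$\|\eta\|_k\leq U_k\Big(|\eta_1|+\sum_{1\leq i<k}\Gamma_i|(\cH\eta)_i|\Big).$$
If $|\eta_i|\leq B|\mu|U_i$ for $i<k$, then (\ref{sums}) bounds the right-hand side by $C'(1+B^2|\mu|Z)|\mu|U_k$ for a constant $C'$.
Take $B=2C'$.
For large $d_*$, (\ref{muZ}) and induction give $\|\eta\|_k\leq B|\mu|U_k$ for all $1\leq k\leq n$.

For a lower bound, fix a large integer $k_1$, and let $J_1$ be the sum of the first $k_1$ terms of $J$.
Note that $n\geq m>k_1$ for small $b_0$.
By (\ref{near}) and the recursion for $\eta$, we have $\|\eta-\mu J_1u\|_{k_1}=o(|\mu|)$.
Variation of constants from $k_1$ and (\ref{sums}) give
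$$\|\eta-\mu J_1u\|_n\leq\big(o(1)+Ce^{-\alpha k_1}+C|\mu|Z\big)|\mu|U_n .$$
By (Q2), $\|\eta\|_n\geq(c_0/2)|\mu|U_n$ if $k_1$ and $d_*$ are large.
The second coordinate $\beta\eta_{n-1}$ of $\vv_n(\eta)$ is $o(|\mu|U_n)$.
For $0\leq k\leq n$, (\ref{size}) also gives
$$|\Delta_0\xi_k|\leq C(M^{-1}+|\mu|)e^{\alpha n}U_n^{2/5}\leq CM^{-0.33}+o(|\mu|U_n)=o(|\mu|U_n).$$
We conclude that
$$|\Delta_n|\geq c|\mu|U_n,\qquad|\Delta_k|\leq C|\mu|U_n\leq Ce^{-0.4d_j}\quad(0\leq k\leq n).$$

\smallskip
\noindent\textit{Step 4: the contradiction.}
Both $x$ and $x'$ have, at time $n$, expanding critical segments of length $p_j$ and order at least $e^{d_j}$.
Since $\lceil p_j/N_0\rceil\leq\min\{n,\ 1+o(1)d_j\}$, Lemma \ref{two} applies to them when $d_*$ is large.
It gives $c|\mu|U_n\leq C(e^{-d_j}+|\mu|)$.
As $1/U_n=o(1)$, we obtain $|\mu|U_n\leq Ce^{-d_j}$.
This contradicts (\ref{size}) for large $d_*$.
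\end{proof}

\subsection{Proof of Proposition \ref{exclusion}}
Fix a type, and let $X$ be the set of parameters of that type.
Set $I_j=[\theta_j+0.4d_j,\ \theta_j+1.03d_j]$.
By (\ref{gain}), the subintervals $[\theta_j+0.4d_j,\ \theta_j+0.66d_j]$ are disjoint.
So $\bigcup I_j$ has length at least $0.26\sum d_j$.

For $t\in\bigcup I_j$, let $j$ be the least index with $t\leq\theta_j+1.03d_j$.
Then $t\in I_j$, because the left end points increase.
So $t$ lies in $G_j$, in the last piece of $I_j$ of length $0.04d_j$, or in $[0,NN_0^{-1/3}]$.
Thus $\bigcup G_j$ has length at least $0.22\sum d_j-o(N)$.
By Lemma \ref{depth}, for large $d_*$ the number of integers $k\geq0$ with $[k\log2,(k+1)\log2]\subset\bigcup G_j$ is at least
$$\frac{0.22\sum d_j-o(N)}{\log2}-2r\ \geq\ 0.3\,c_3N .$$

Let $\mathcal N_k$ be the least number of closed intervals of length $2^{-k}$ which cover $X$.
We have $\mathcal N_0\leq3$ and $\mathcal N_{k+1}\leq2\mathcal N_k$.
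For the integers $k$ just counted, Lemma \ref{gap} shows that no two points of $X$ are at a distance in $[2^{-k-1},2^{-k}]$, and so $\mathcal N_{k+1}\leq\mathcal N_k$.
Hence $X$ has outer measure at most $3\cdot2^{-0.3c_3N}\leq3e^{-c_3N/5}$.
Summing over at most $e^{c_3N/20}$ types proves the proposition.
\qed

\section{PSSP for H\'enon maps}\label{S5}

In this section, $a\in A_\infty$, $0<\mu\leq b_0^6$, and $\|\cdot\|$ is the supremum norm.
The next lemma shows that the linear equation along a pseudo-orbit is well controlled except at a sparse set of times.

\begin{lemma}\label{reduction}
Let $\{x_k\}_{k\geq0}$ be a $2\mu$-pseudo-orbit for $(a,b)$.
There are an integer $0\leq t_0\leq\log(1/\mu)$ and a set $\cT$ of integers greater than $t_0$ with the following properties.
Let $\cB$ be the space of bounded complex sequences $\{w_k\}_{k\geq t_0}$ with $w_{t_0}=0$.
For $w\in\cB$, let $\tau$ be the restriction of $w$ to $\cT$, and $h$ the restriction of $\cH w$ to the other integers $k>t_0$.
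\begin{enumerate}[\rm (i)]
\item Any pair $(\tau,h)$ of bounded sequences arises from a unique $w\in\cB$, and $\|w\|\leq C_1(\|\tau\|+\mu^{-0.41}\|h\|)$ for a constant $C_1\geq 1$.
\item For each $t\in\cT$, there are real numbers $g_t$ and $\psi^t_k$ $(k\notin\cT)$, independent of $w$, such that $\sum_k|\psi^t_k|\leq C$, $1+\sum_k\psi^t_k=J+o(1)$, and
\begin{gather*}
(\cH w)_t=g_t\tau_t-\sum_k\psi^t_kh_k+O(\mu^{2/3}\|\tau\|),\\
\sum_k|\psi^t_kw_k|\leq o(1)\|\tau\|+C\mu^{-0.41}\|h\| .
\end{gather*}
\item If $x$ has period $n$, then {\rm (i)} and {\rm (ii)} also hold for the space $\cB$ of complex sequences on $\mathbb Z$ of period $n'$ and a set $\cT\subset\mathbb Z$ of period $n'$, possibly empty, where $n'$ is some multiple of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\bar Q=\mu^{-2/5}$, so that $2\mu\leq b_0\bar Q^{-2}$.
Start a run with $m=1$.
Whenever a run stops at a cut $n$ with bound period of length $p$, move the origin to $n$ and start a new run with $m=p$.
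This is allowed by (\ref{stop}) and Lemma \ref{run}\,(ii).
In every run $Q_m\leq4\bar Q$, and hence $e^{\alpha m}\leq C\bar Q$.

Call a cut \textit{full} if the minimum in (\ref{stop}) is $\bar Q$, and \textit{early} otherwise.
After a full cut, we have $m\geq\frac12\log\bar Q$, so all later cuts are full.
An early cut $n$ satisfies $n<4\log\bar Q/(\lambda N_0)$, and the next run starts with $m\geq\lambda N_0n/8\geq2n$.
So, in the original time, the last early cut occurs at some $t_0\leq8\log\bar Q/(\lambda N_0)\leq\log(1/\mu)$.
We put $t_0=0$ if there is no early cut, and let $\cT$ be the set of full cuts.

The set $\{t_0\}\cup\cT$ divides $[t_0,\infty)$ into blocks, each of which carries one run.
Consider a finite block, written as $[0,n]$.
Its right end is a return.
By (\ref{E}) up to $m$, and by Lemma \ref{run} afterwards,
\begin{equation}\label{drop}
U_i\leq C\bar Qe^{-\alpha(k-i)}U_k\qquad(1\leq i\leq k\leq n).
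\end{equation}
Let $\varphi$ now be the solution with $\varphi_0=1$, $\varphi_n=0$, and put $\psi_k=(-b)^{-k}\varphi_k$.
Since $\omega_k(u,\varphi)=(-b)^k$, the equation $\cH w=h$ on $0<k<n$ is equivalent to
\begin{equation}\label{green}
w_k=w_0\varphi_k+w_n\frac{u_k}{u_n}-\sum_{k\leq i<n}u_k\psi_ih_i-\sum_{0<i<k}(-b)^{k-i}u_i\psi_kh_i .
\end{equation}
By (\ref{wr}), the solution with values $0,1$ at $i,i+1$ takes the value $u_n\psi_i$ at $n$.
So Lemma \ref{transfer} gives
\begin{equation}\label{psi}
|\psi_i|\leq C\max_{i<j\leq n}(U_{i+1}/U_j)^{0.01}\,U_j^{-1}.
\end{equation}
With (\ref{drop}), this yields $|u_k\psi_i|\leq C\bar Q^{1.01}e^{-\alpha(i-k)}$ for $1\leq k\leq i$.
Hence the two sums in (\ref{green}) are at most $C\mu^{-0.41}\|h\|$.
Also $|u_k/u_n|\leq Ce^{-\alpha(n-k)}$.

Suppose that the block starts at a full cut.
Then $U_m\geq\bar Q^{5/3}e^{\alpha(m-1)}$, so that $|u_n|\geq c\mu^{-2/3}$.
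By (\ref{drop}), $U_j\geq c\bar Q^{2/3}e^{\alpha j}$ for $j\geq m$.
We insert this and (\ref{drop}) in (\ref{psi}), and use (\ref{E2}) for $j\leq m$.
The result is
\begin{equation}\label{psi2}
|\psi_i|\leq Ce^{-\alpha i},\qquad|\varphi_i|\leq C|b|^i .
\end{equation}
We have $\psi_0=1$ and $\psi_{k-1}=-2x_k\psi_k+b\psi_{k+1}$.
By (\ref{near}), $\psi_k=1/(q_a^k)'(a)+o(1)$ for each fixed $k$.
Together with (\ref{psi2}), this gives $\sum_{k\geq0}\psi_k=J+o(1)$.

If the last block is infinite, we apply these estimates with free times $n\to\infty$ and pass to a limit along a subsequence.
Then (\ref{green}), without the term containing $w_n$, gives the only bounded $w$ with prescribed $w_0$ and $h$, because $u$ is unbounded.
Only the first block does not start at a full cut, and there $w_0=0$.
This proves (i).

For (ii), let $t\in\cT$.
In $(\cH w)_t=w_{t+1}+2x_t\tau_t-bw_{t-1}$, substitute (\ref{green}) for the two adjacent blocks.
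Let $g_t$ be the coefficient of $\tau_t$.
The neighboring values of $\tau$ enter with coefficients $1/u_n$ from the right block and $(-b)^n/u_n$ from the left block, which are $O(\mu^{2/3})$.
The weights $\psi^t_k$ are $\psi_i$ on the right block, and $(-b)^{n-i}u_i/u_n$ on the left block.
The moduli of the latter sum to $O(|b|)$.
On the right block, (\ref{psi2}) gives
$$\sum_{0<i<n}|\psi_i|\big(|\varphi_i|+|u_i/u_n|\big)\leq C|b|+Cne^{-\alpha n}=o(1).$$
These estimates and (i) prove (ii).

Finally, let $x$ have period $n$.
The cut following a full cut $t$ depends only on $\{x_{t+k}\}_{k\geq0}$.
So, if $\cT$ is infinite, it is eventually periodic with a period $n'$ divisible by $n$, and we use the periodic extension of its tail.
If $\cT$ is finite, we apply (\ref{green}) to the infinite block.
There $|\varphi_k|\leq C\bar Q^{1.01}|b|^k\to0$.
Hence $\|w\|\leq C\mu^{-0.41}\|\cH w\|$ for every $w$ of period $n$, and (iii) holds with $\cT=\emptyset$.
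\end{proof}

\begin{remark}
Since $\bar Q$ can be arbitrarily large, the runs show that the norms $T(i,k)$ are unbounded along every bounded actual orbit.
So $f_{a,b}$ has no hyperbolic periodic sink for $a\in A_\infty$.
\end{remark}

We now add the quadratic term.
Put $\bar J=1+\sup_AJ$ and $B=4C_1\bar J^{1/2}$.
If $x$ is a $\delta$-pseudo-orbit for $(a',b)$, then $x+w$ solves (\ref{rec}) with parameter $a'+\nu$ if and only if
\begin{equation}\label{main}
\cH w=\nu+e-w^2,
\end{equation}
where $e$ is a real sequence with $\|e\|\leq\delta$, determined by $x$.
Let $\nu,\delta\in[0,\mu]$ and $|a'-a|\leq\mu$.
Then $x$ is a $2\mu$-pseudo-orbit for $(a,b)$.
Suppose that $w\in\cB$ satisfies $\|w\|\leq B\sqrt\mu$ and solves (\ref{main}) outside $\cT$.
Then $\|h\|\leq C\mu$, and Lemma \ref{reduction} gives
\begin{gather}
\|w\|\leq C_1\|\tau\|+o(\sqrt\mu),\label{apriori}\\
(\cH w-\nu-e+w^2)_t=\tau_t^2+g_t\tau_t-J\nu+O(\delta)+o(\mu)\qquad(t\in\cT).\label{fold}
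\end{gather}
Thus one quadratic equation remains at each cut.
Whatever $g_t$ is, the shift $\nu=\mu$ makes its discriminant positive when $\delta/\mu$ is small.\\

\noindent\textit{Proof of Theorem \ref{Th1}.}
By Proposition \ref{exclusion}, for small $b_0$ the set $A_\infty$ has a measurable subset of measure greater than $\mathrm{Leb}(A)-\gamma/2$.
Let $E_b$ be its union with $R$.
Take $\mu_0\leq b_0^6$ and $b_1\leq b_0$.
If they are small, intervals $[a',a'']$ meeting $R$ are covered by Lemma \ref{regular} and the compactness of $R$.
So assume that $[a',a'']$ contains a point $a\in A_\infty$.

We prove (ii) by solving (\ref{main}) with $\nu=\mu$.
For any real $\tau$ with $\|\tau\|\leq(\bar J\mu)^{1/2}$, there is a unique $w\in\cB$ with $\|w\|\leq B\sqrt\mu$ which takes the values $\tau$ on $\cT$ and solves (\ref{main}) outside $\cT$.
Indeed, by Lemma \ref{reduction}\,(i), this is a fixed point problem for a map of that ball into itself with Lipschitz constant $O(\mu^{0.09})$.
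The sequence $w$ is real.
On each block, it depends continuously on the values of $\tau$ at the ends of the block, and on no others.

By (\ref{fold}), the remaining equations are
$$\tau_t^2+g_t\tau_t=F_t(\tau),\qquad F_t(\tau)=J\mu+O(\delta)+o(\mu).$$
If $\delta\leq\mu/C$ with $C$ large, then $0<F_t(\tau)<\bar J\mu$.
For $F>0$, the equation $z^2+g_tz=F$ has a real root of modulus at most $\sqrt F$ which depends continuously on $F$.
Assigning this root for $F=F_t(\tau)$ to each $t$, we get a map of the cube $\{\|\tau\|\leq(\bar J\mu)^{1/2}\}$ into itself which is continuous in the product topology.
By the Schauder-Tychonoff theorem, it has a fixed point.
Then $y=x+w$ is an actual orbit for $(a'',b)$, and $|y_k-x_k|\leq B\sqrt\mu$ for $k\geq t_0$.

To prove (i), apply (ii) to $\{x_k\}_{k\geq-j}$ and take a pointwise limit of the shadowing orbits along a subsequence $j\to\infty$.
\qed

\section{Monotonicity for H\'enon maps}\label{S6}

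Shadowing alone does not compare the numbers of periodic orbits, since two orbits might be shadowed by the same one.
So we follow the periodic orbits through the complex domain.
A real orbit may become non-real between $a'$ and $a''$, but it is real again at $a''$.

\begin{proposition}\label{periodic}
Suppose that $[a',a'']$ has length $\mu\in(0,b_0^6]$ and contains a point $a\in A_\infty$.
Then, for every $n$, there are $P_n(a',b)$ actual orbits of period $n$ for $(a'',b)$ whose mutual distances in the supremum norm are at least $c\sqrt\mu$.
\end{proposition}

\begin{proof}
The polynomial map
$$\mathbb C^n\longrightarrow\mathbb C^n,\qquad\{x_k\}_{k\in\mathbb Z/n\mathbb Z}\longmapsto\{x_k^2+x_{k+1}-bx_{k-1}\}_{k\in\mathbb Z/n\mathbb Z},$$
is proper of degree $2^n$, compare Friedland-Milnor \cite{FM}.
So (\ref{rec}) has $2^n$ complex solutions of period $n$ counted with multiplicity, and they depend continuously on the parameter as an unordered tuple.
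Paths in the quotient by a finite group can be lifted \cite[Chapter II, \S6]{Br}.
Hence these solutions can be arranged in $2^n$ continuous branches over $[a',a'']$.

Take a branch which starts at a real orbit $x$, and write its value at $a'+\nu$ as $x+w(\nu)$.
Then $w(0)=0$, and $w(\nu)$ solves (\ref{main}) with $e=0$.
We use Lemma \ref{reduction}\,(iii) for $x$.

First we show that $\|w(\nu)\|<B\sqrt\mu$ for all $\nu\in[0,\mu]$.
As long as $\|w\|\leq B\sqrt\mu$, (\ref{fold}) gives $|\tau_t(\tau_t+g_t)|\leq\bar J\mu$.
So $\tau_t$ stays in the union of the two discs of radius $(\bar J\mu)^{1/2}$ centered at $0$ and $-g_t$.
Since it moves continuously from $0$, we have $|\tau_t|\leq3(\bar J\mu)^{1/2}$.
Then (\ref{apriori}) gives $\|w\|<B\sqrt\mu$, and the claim follows by continuity.

From now on, $w=w(\mu)$.
By (\ref{fold}), $(\tau_t+g_t/2)^2=g_t^2/4+J\mu+o(\mu)$.
Since $(\mathrm{Re}\,z)^2\geq\mathrm{Re}(z^2)$,
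\begin{equation}\label{apart}
|g_t+w_t+\overline{w_t}|\geq\sqrt{J\mu}\qquad(t\in\cT).
\end{equation}

Next, let $v\in\cB$ be any sequence with $\|v\|\leq3B\sqrt\mu$ and $|g_t+v_t|\geq\frac12\sqrt{J\mu}$ on $\cT$.
We claim that $\cH\zeta+v\zeta=0$ has no non-zero solution $\zeta\in\cB$.
Let $\tau'$ be the restriction of $\zeta$ to $\cT$.
Lemma \ref{reduction}\,(i) gives $\|\zeta\|\leq C_1\|\tau'\|+C\mu^{0.09}\|\zeta\|$, and so $\|\zeta\|\leq2C_1\|\tau'\|$.
Lemma \ref{reduction}\,(ii) then gives $|(g_t+v_t)\tau'_t|\leq o(\sqrt\mu)\|\tau'\|$ for all $t\in\cT$.
Hence $\tau'=0$ and $\zeta=0$.

By (\ref{apart}), we can apply this claim in three ways.
\begin{itemize}
\item Take $v=w+\overline w$ and $\zeta=w-\overline w$. Since $\overline w$ also solves (\ref{main}), we find that $w$ is real.
\item Take $v=2w$. The operator $\cH+2w$ is the derivative of the above polynomial map at $x+w$. So $x+w$ has multiplicity one.
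\item Take $v=w+w'$ and $\zeta=w-w'$, where $x+w'$ is any solution of period $n$ for $(a'',b)$ with $\|w'-w\|\leq\frac12\sqrt{J\mu}$. We find that $w'=w$.
\end{itemize}
Distinct real orbits for $(a',b)$ lie on distinct branches.
The end points of these branches are real and have multiplicity one, so they are distinct.
By the third item, they are at least $\frac12\sqrt{c_0\mu}$ apart.
\end{proof}

\noindent\textit{Proof of Theorem \ref{Th2}.}
(i) If $[a',a'']$ meets $R$, then $P_n$ and $\htop$ are constant on it by Lemma \ref{regular}.
Otherwise it meets $A_\infty$, and Proposition \ref{periodic} gives $P_n(a',b)\leq P_n(a'',b)$.
It also provides an $(n,c\sqrt\mu)$-separated subset of $\Omega_{a'',b}$ with $P_n(a',b)$ points, where $c$ is independent of $n$.
With (\ref{katok}), we obtain
$$\htop(a',b)\leq\limsup_{n\to\infty}n^{-1}\log P_n(a',b)\leq\htop(a'',b).$$

(ii) Regular parameters are dense in $[-1/4,2]$ by Graczyk-\'Swi\c{a}tek \cite{GS} and Lyubich \cite{Ly}.
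Fix a finite set of them which meets every open subinterval of length $\mu_0/2$.
We decrease $b_1$, keeping $b_0$ and $\mu_0$ fixed, so that Lemma \ref{regular} applies to $(r,b)$ for every $r$ in this set.

By (i), we may assume that $a''-a'>\mu_0$.
Choose $r'\in(a',a'+\mu_0/2)$ and $r''\in(a''-\mu_0/2,a'')$ from the finite set.
Then $r'<r''$, and the monotonicity of the quadratic family \cite{MT,DH} gives $P_n(r',0)\leq P_n(r'',0)$ for all $n$.
By (i) and Lemma \ref{regular},
$$P_n(a',b)\leq P_n(r',b)=P_n(r',0)\leq P_n(r'',0)=P_n(r'',b)\leq P_n(a'',b).$$
At $(r',b)$ and $(r'',b)$, the entropy is the growth rate of $P_n$ by Lemma \ref{regular}\,(ii).
Hence
$$\htop(a',b)\leq\htop(r',b)\leq\htop(r'',b)\leq\htop(a'',b),$$
and Theorem \ref{Th2} is proved.
\qed

\end{document}
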